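\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bb}{\mathbf b}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Absolutely continuous spectrum of intrinsic Dirichlet operators for interacting particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spectral type of the intrinsic Dirichlet operator $H_\mu^\Gamma$ of a translation invariant Gibbs measure $\mu$ on the configuration space over $\R^d$, $d\ge3$. The interaction has a local energy density which is bounded together with its intrinsic derivatives, as in the smooth Widom--Rowlinson model. For small coupling $\beta$ we prove that the spectrum is $[0,\infty)$ and that it is purely absolutely continuous on $(0,c|\beta|^{-\alpha})$, for some $c,\alpha>0$. On this interval a limiting absorption principle holds for local observables. There is no volume cutoff, infrared cutoff or restriction on the number of excitations. The proof uses the relation between the intrinsic and the extrinsic Dirichlet form to construct a conjugate operator in the sense of Mourre.
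\end{abstract}

\section{Introduction}

The analysis of Albeverio, Kondratiev and R\"ockner \cite{AKR1,AKR2} on the space
\[
\Gamma=\{\gamma\subset\R^d\mid\gamma\text{ is locally finite}\}
\]
attaches to a Gibbs measure $\mu$ an \textit{intrinsic Dirichlet form} $\mathcal E^\Gamma_\mu$ and its operator $H^\Gamma_\mu$. This operator generates the equilibrium dynamics of infinitely many interacting Brownian particles. It is also the Hamiltonian, in the ground state representation, of a Bose gas of positive density.

For the Poisson measure, $H^\Gamma_\mu$ is the second quantization of $-\Delta$ \cite{AKR1}. Its spectrum is therefore $[0,\infty)$, and it is absolutely continuous apart from the simple eigenvalue $0$. Da Silva, Kondratiev and R\"ockner \cite{SKR} found the interacting version of the identity behind this fact:
\begin{equation}\label{rel}
\mathcal E^\Gamma_\mu(F,F)=\int_\Gamma\int_{\R^d}|\nabla_y\nabla^PF(\gamma,y)|^2\,r_y(\gamma)\,dy\,d\mu(\gamma).
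\end{equation}
Here $\nabla^P$ is the \textit{extrinsic} (Poissonian) gradient and $r_y$ is the Boltzmann factor for adding a particle at $y$. They deduced closability from (\ref{rel}), and proposed it as a tool for the spectral analysis of $H^\Gamma_\mu$.

The later spectral results known to us answer different questions. For birth-and-death dynamics there are spectral gaps \cite{BCC,KL,GJ} and one-particle invariant subspaces \cite{KMZ}. The latter are built from isolated parts of the spectrum, which $H^\Gamma_\mu$ does not have. For the Dyson and Ginibre diffusions the existence of a gap has been decided, see \cite{Su} and its references. Mourre's positive commutator method \cite{Mo} applies to quantum fields with a spatially localized interaction \cite{DG,GGM}, or with an exact Lorentz or dilation symmetry \cite{Kr}. To our knowledge, the spectral type of $H^\Gamma_\mu$ has not been determined on any interval for a nontrivial translation invariant short range interaction in dimension $d\ge2$.

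Here we determine it for a class of weak interactions in dimension $d\ge3$. The energy is $\beta\int\tau_au\,da$, where $\tau_a$ denotes translation and $u$ is any local function which is bounded together with its intrinsic derivatives. Theorem~\ref{main} states that for small $|\beta|$
\[
\operatorname{spec}H^\Gamma_\mu=[0,\infty),\qquad H^\Gamma_\mu\text{ is purely absolutely continuous on }(0,c|\beta|^{-\alpha}),
\]
and that local observables have H\"older continuous spectral densities there. The interval reaches the bottom of the spectrum and exhausts $(0,\infty)$ as $\beta\to0$. The class contains the Widom--Rowlinson model with smooth profile, and smooth finite range pair interactions cut off at high local density. It does not contain pair interactions without such a cutoff.

The obstacle to Mourre's method is that a dilation of $\R^d$ changes both the density and the interaction, so it does not act on $L^2(\mu)$. We correct its generator by extrinsic operators, which create and annihilate particles. The idea of following a ground state with a quasi-local generator is that of quasi-adiabatic continuation \cite{HW}, which relies on a gap. In our case a state of bounded energy may contain arbitrarily many long wave excitations, and (\ref{rel}) controls only the $y$-gradient of $\nabla^PF$. The main step is to choose the correction so that all commutators are nevertheless bounded by powers of the energy. It combines a local splitting (Lemma~\ref{split}) with a sum over all length scales, see (\ref{Z}).

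\section{Preliminaries and framework}

Throughout, $d\ge3$, $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\Lambda(a,L)$ is the closed ball with centre $a$ and radius $L$. The intensity measure is Lebesgue measure; any other constant activity reduces to this case by scaling. We identify $\gamma$ with $\sum_{x\in\gamma}\varepsilon_x$ and allow multiple points in the arguments of functions.

A function $F$ is \textit{local in} a compact set $\Lambda$ if $F(\gamma)=F(\gamma_\Lambda)$. It is \textit{smooth} if $F(\varepsilon_{x_1}+\dots+\varepsilon_{x_n})$ is smooth on $\R^{dn}$ for every $n$. We write $\nabla=\nabla^\Gamma$ for the intrinsic gradient. Thus $\nabla^jF(\gamma)$ is the array of all derivatives of order $j$ in the particle coordinates, and $|\nabla^jF|$ is its Euclidean norm.

\begin{definition}
$\cS$ is the space of smooth functions, local in some $\Lambda$, with $|\nabla^jF|\le C_j\exp(C_j\gamma(\Lambda))$ for all $j\ge0$. The subspace $\cS_b$ consists of those $g$ for which $|g|_k:=\sum_{j\le k}\sup|\nabla^jg|$ is finite for all $k$.
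\end{definition}

The smooth cylinder functions $\mathcal FC_b^\infty(\mathcal D,\Gamma)$ of \cite{AKR1,SKR} belong to $\cS$. Put $(\tau_aF)(\gamma)=F(\sum_{x\in\gamma}\varepsilon_{x-a})$ and
\[
(e_yF)(\gamma)=F(\gamma+\varepsilon_y),\qquad b_y=e_y-1,\qquad \partial_y=\nabla_yb_y .
\]
So $b_yF=\nabla^PF(\cdot,y)$. All these operators $b_y$, $\partial_{y'}$ commute.

Fix a real $u\in\cS_b$ with $u(\emptyset)=0$, and let $u_a=\tau_au$ and $U=\int u_a\,da$. Derivatives and differences of $U$ make sense for infinite configurations. The energy $\beta U$ comes from the finite range many-body potential $\Phi(\xi)=\beta\sum_{\eta\subset\xi}(-1)^{|\xi\setminus\eta|}U(\eta)$. Set
\[
r_y=\exp\Big(-\beta\int b_yu_a\,da\Big),\qquad 0<|\beta|\le1 .
\]
For some $R_0\ge1$ both $u_y$ and $r_y$ are local in $\Lambda(y,R_0)$, and
\begin{equation}\label{r}
|\nabla_y^j(r_y^{\pm1}-1)|_k\le C_{j,k}|\beta| .
\end{equation}
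By \cite{NZ}, a probability measure $\mu$, with expectation $E$, is a grand canonical Gibbs measure if and only if
\begin{equation}\label{NZ}
E\sum_{x\in\gamma}h(x,\gamma-\varepsilon_x)=\int E[r_y\,h(y,\cdot)]\,dy\qquad\text{for all measurable }h\ge0 .
\end{equation}
Such measures exist, since $r$ is bounded and of finite range \cite{Pr}. Fix one. Its $n$-point correlation functions are bounded by $C^n$, so $\gamma(\Lambda)$ has all exponential moments. Hence $\cS$ lies in the complex Hilbert space $\cH=L^2(\mu)$. Already $\cS_b$ is dense and determines measures, since it contains the cylinder functions smoothly cut off at large local particle number.

We write $H=H^\Gamma_\mu$ for the self-adjoint operator of the closure of $\mathcal E^\Gamma_\mu(F,F)=E|\nabla F|^2$ on $\mathcal FC_b^\infty(\mathcal D,\Gamma)$, cf.\ \cite{AKR2,SKR}.

\section{Intrinsic geometry on Gibbs space}

We first identify the domains of the powers of $H$. The arguments are of the familiar Bochner type; for related self-adjointness results see \cite{CPY}.

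Consider tensor fields $T=(T_{x_1\dots x_j}(\gamma))_{x_i\in\gamma}$ which are smooth, local in some $\Lambda$, zero unless all $x_i\in\Lambda$, and of the growth allowed in $\cS$. Let $\|T\|_k^2=\sum_{i\le k}E|\nabla^iT|^2$. By (\ref{NZ}) and integration by parts in $y$, the adjoint of $\nabla$ is
$\nabla^*T=-\sum_{x\in\gamma}(\nabla_x-\beta\nabla_xU)\cdot T_x$, the other indices being spectators. Differentiation gives
\begin{equation}\label{boch}
\nabla_{x'}\nabla^*T=\nabla^*\nabla_{x'}T+(\mathsf VT)_{x'},\qquad \mathsf V=\beta\nabla^2U .
\end{equation}
The operator $\mathsf V$ is bounded for each norm $\|\cdot\|_k$. Indeed, for tensors $T,T'$ of positive orders with sum $j$,
\[
|\nabla^jU(T,T')|\le|u|_j\int|T|_{(a)}|T'|_{(a)}\,da\le C|T||T'|,
\]
where $|\cdot|_{(a)}$ keeps only the components with all indices in $\Lambda(a,R_0)$. Now (\ref{boch}) yields $\|\nabla^*T\|^2\le\|\nabla T\|^2+C\|T\|^2$, and by induction
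\begin{equation}\label{div}
\|\nabla^*T\|_k\le C_k\|T\|_{k+1}.
\end{equation}

\begin{proposition}\label{sob}
For every $k\ge1$ the space $\cS$ is a core for $H^{k/2}$. Uniformly in $\beta$,
\begin{equation}\label{equiv}
\|\nabla F\|_{k-1}^2\asymp\langle F,H(1+H)^{k-1}F\rangle,\qquad F\in\cS .
\end{equation}
\end{proposition}

\pf Let $F\in\cS$ be local in $\Lambda$. Take $0\le\psi\in C_0^\infty(\R^d)$ equal to $1$ near $\Lambda$, and $\eta\in C_0^\infty(-2,2)$ equal to $1$ near $0$. With $\eta_n=\eta(\langle\psi,\gamma\rangle/n)$ we have $\|\eta_nF-F\|_1\to0$, and
\[
\eta_nF=\eta_n\sum_{j\le2n}\ \sum_{\{x_1,\dots,x_j\}\subset\gamma}(b_{x_1}\cdots b_{x_j}F)(\emptyset).
\]
Approximate these kernels in $C^1$ by sums of tensor products of test functions supported in $\{\psi=1\}$. This approximates $\eta_nF$ in $\|\cdot\|_1$ by cylinder functions. So $\cS$ lies in the form domain. Consequently $\cS\subset D(H)$, and $H=\nabla^*\nabla$ maps $\cS$ into itself.

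Write $H=\nabla^*\nabla$ also on tensors. By (\ref{boch}),
$\langle T,H^{k+1}T\rangle=\langle\nabla T,(H+\mathsf V)^k\nabla T\rangle$.
Each term containing $\mathsf V$ has at most $2k-2$ factors $\nabla,\nabla^*$. Distributing them evenly and using (\ref{div}) bounds it by $C\|\nabla T\|_{k-1}^2$. Induction gives
\[
\big|\langle T,H^kT\rangle-\|\nabla^kT\|^2\big|\le C_k\|\nabla T\|_{k-2}^2,\qquad k\ge2,
\]
and hence (\ref{equiv}).

For the core property we may assume $k\ge2$. Take a real $\chi\in C_0^\infty(\R^d)$ equal to $1$ near $0$, and let $\chi_n=\chi(\cdot/n)$ and $H_n=\nabla^*\chi_n^2\nabla$. The diffusion generated by $-H_n$ moves only the finitely many particles in the support of $\chi_n$. It solves a finite dimensional stochastic equation whose coefficients have bounded derivatives. By differentiability with respect to the initial point, its semigroup maps $F\in\cS$ to functions $F_t\in\cS$, with bounds locally uniform in $t$.

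By (\ref{boch}), $\langle\nabla^jF_t,\nabla^jH_nF_t\rangle$ equals $\langle\nabla\nabla^jF_t,\nabla^j(\chi_n^2\nabla F_t)\rangle$ up to $C\|F_t\|_j^2$. Expand by the Leibniz rule. The term with no derivative on $\chi_n^2$ is $\|\chi_n\nabla\nabla^jF_t\|^2$. The terms with one are bounded by $C\|\chi_n\nabla\nabla^jF_t\|\|F_t\|_j$. The others are bounded by $C\|F_t\|_j^2$, after one integration by parts and (\ref{div}). Thus $\|F_t\|_k\le e^{C_kt}\|F\|_k$, uniformly in $n$.

For $\lambda>C_k$ the functions $\int_0^\infty e^{-\lambda t}F_t\,dt$ therefore have a weak limit point $F'$, as $n\to\infty$, in the closure $\mathcal W$ of $\cS$ in $D(H^{k/2})$. For $G\in\cS$ we have $H_nG=HG$ eventually, so $\langle(\lambda+H)G,F'\rangle=\langle G,F\rangle$. Since $F'\in D(H)$, this means $F'=(\lambda+H)^{-1}F$. Thus $\mathcal W$ reduces the resolvent on $D(H^{k/2})$ and is invariant under the projections $1_{[0,m]}(H)$. Being dense in $\cH$, it contains their ranges. Hence $\mathcal W=D(H^{k/2})$.\fin

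We shall use the spaces $\mathfrak h\otimes L^2(\R^m,dy)\otimes\cH$, where $m\ge0$ and $\mathfrak h$ is an $L^2$ space of parameters. From now on they carry the norms $\|\Psi\|_k=\|(1-\Delta_y+H)^{k/2}\Psi\|$. Derivatives are thus counted in the $y$-variables but not in the parameters. A vector is \textit{regular} if all these norms are finite. We denote by $\cK$ the space $L^2(\R^d,dy)\otimes\cH$, scalar or vector valued.

\begin{definition}
Let $T$ and its formal adjoint $T^*$ map regular vectors to regular vectors. We write $T=O(\epsilon)$ if for every $k$ there are $k'$ and $C$ such that
\[
\|T\Psi\|_k\le C\epsilon\|\Psi\|_{k'},\qquad\|T^*\Psi\|_k\le C\epsilon\|\Psi\|_{k'} .
\]
We write $T=O_\partial(\epsilon)$ if $T=T'\partial$ with $T'=O(\epsilon)$. The \emph{column in $L^2(ds)$} of a family $T_s$ is the operator $F\mapsto(T_sF)_s$.
\end{definition}

The constants $k',C$ are independent of $\beta$ and of the points, scales and radii $a,x,\ell,R,R'$ introduced below. The constant $C$ may grow polynomially in the range $L$ of a local operator. These bounds multiply under composition. They are preserved under $T\mapsto1\otimes T$, and when a uniformly bounded family acts pointwise in a parameter.

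Identify a vector field $T$ with $\Psi(y,\gamma)=T_y(\gamma+\varepsilon_y)\in\cK$. By (\ref{NZ}) and Proposition~\ref{sob}, the two norms $\|\cdot\|_k$ are equivalent. The gradient $\nabla$ becomes $\partial$, and $\partial^*=\nabla^*r^{-1}$, where $r$ is multiplication by $r_y$. So (\ref{r}), (\ref{div}) and (\ref{rel}) give
\begin{equation}\label{H}
\partial=O(1),\qquad r=O(1),\qquad H=\partial^*r\,\partial .
\end{equation}
Identities between such operators need only be checked on test functions.

\section{Extrinsic geometry on Gibbs space}

Write $b(\psi)=\int\psi(y)b_y\,dy$. For $\ell\ge1$, a \textit{bump} $\psi_{x,\ell}$ is a function supported in $\Lambda(x,\ell)$ with $|\nabla^j\psi_{x,\ell}|\le C_j\ell^{-d}$ for all $j\ge0$. Fix a real even $\varphi\in C_0^\infty$, supported in the unit ball, with integral $1$. Let $\omega=-\dv(y\varphi)$. Put $\varphi_{x,\ell}=\ell^{-d}\varphi((\cdot-x)/\ell)$, define $\omega_{x,\ell}$ likewise, and set
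\[
\bb_{x,\ell}=b(\varphi_{x,\ell}),\qquad
\dot\bb_{x,\ell}=\ell\tfrac{d}{d\ell}\bb_{x,\ell}=b(\omega_{x,\ell}),\qquad
\varphi_a=\varphi_{a,1},\qquad \bb_a=\bb_{a,1}.
\]
Let $dm=dx\,d\ell/\ell$ on $\R^d\times[1,\infty)$. Fix a smooth real $\zeta$, equal to $1$ on $\Lambda(0,1)$ and supported in $\Lambda(0,2)$. For $L\ge1$ put
\[
\zeta_a=\zeta((\cdot-a)/L),\qquad t_a=\zeta_a(y)(b_y-\bb_a):\cH\to\cK .
\]
We allow $L$ to increase by a fixed factor from one occurrence to the next.

\begin{lemma}\label{hardy}
The following operators are $O_\partial(1)$:
\begin{enumerate}
\item[(i)] $\eta(y)b_y:\cH\to\cK$, if $|\nabla^j\eta|\le C_j\langle y-a\rangle^{-1}$ for all $j\ge0$;
\item[(ii)] $\ell^{1/2}b(\psi_{x,\ell})$;
\item[(iii)] for each $a$, the column $\ell^{(1-d)/2}1_{\{|x-a|\le L\ell\}}b(\psi_{x,\ell})$ in $L^2(dm)$;
\item[(iv)] the column $\ell^{-1}\dot\bb_{x,\ell}$ in $L^2(dm)$;
\item[(v)] the columns $t_a$ and $\langle a\rangle^{-1}b(\psi_{a,1})$ in $L^2(da)$;
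\item[(vi)] the column $\bb_a^4$ in $L^2(da)$.
\end{enumerate}
In (i)--(v) they have the form $(S\otimes1)\partial$, where $S\otimes1=O(1)$ and $S$ does not act on $\cH$.
\end{lemma}

\pf For $F\in\cS$ the function $y\mapsto b_yF$ has compact support, so $b=\Delta^{-1}\dv\partial$. Each operator in (i)--(v) is $(S_0\otimes1)b$ for an evident operator $S_0$ on scalar functions $h(y)$. It suffices to show
\begin{equation}\label{S0}
\|S_0h\|_k\le C_k\|\nabla h\|_{H^k},\qquad\|S_0^*\Psi\|_{H^k}\le C_k\|\Psi\|_k .
\end{equation}
Indeed, $S=S_0\Delta^{-1}\dv$ is then bounded for all $k$. So is $S^*$, because it is bounded on $L^2$ and $\nabla S^*$ is $S_0^*$ followed by a bounded Fourier multiplier.

The second inequality in (\ref{S0}) is immediate in (i) and (ii). In the other cases it follows from Schur's test at fixed $\ell$, since $\ell^{(1-d)/2}$ and $\ell^{-1}$ lie in $L^2(d\ell/\ell)$.

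For the first inequality use Hardy's inequality $\int|y-a|^{-2}|h|^2\le C\|\nabla h\|^2$ and
\[
\Big|\int\psi_{x,\ell}\,h\Big|^2\le C\ell^{-d}\int_{\Lambda(x,\ell)}|h|^2 .
\]
As $d\ge3$, these give (i), (ii) and the second column in (v). In (iii) the squared norm is at most
\[
C\int_1^\infty\ell^{-2}\int_{\Lambda(a,2L\ell)}|h|^2\,\frac{d\ell}{\ell}\le CL^2\int|y-a|^{-2}|h|^2 .
\]
Case (iv) follows from Plancherel's theorem, because $\hat\omega$ is a Schwartz function vanishing to second order at $0$. For $t_a$ use Poincar\'e's inequality on $\Lambda(a,2L)$.

Finally, (ii) gives
\begin{equation}\label{four}
\bb_a^4=-4\int_1^\infty(\ell\,\bb_{a,\ell}^3)(\ell^{-1}\dot\bb_{a,\ell})\frac{d\ell}{\ell},\qquad \ell\,\bb_{a,\ell}^3=O(\ell^{-1/2}).
\end{equation}
So (vi) follows from (iv) and the Cauchy--Schwarz inequality.\fin

The adjoints $e_y^*$ and $b_y^*=e_y^*-1$ make sense after integration in $y$. By (\ref{NZ}),
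\begin{equation}\label{estar}
\Big(\int e_x^*r_x\Psi(x)\,dx\Big)(\gamma)=\sum_{x\in\gamma}\Psi(x,\gamma-\varepsilon_x),
\qquad\text{so}\qquad[b_y,e_x^*r_x]=\delta(x-y).
\end{equation}
For a smooth real vector field $w$ let $D_w=\sum_{x\in\gamma}w(x)\cdot\nabla_x=\int e_y^*r_y\,w(y)\cdot\partial_y\,dy$. On $\cK$ we let $D_w$ act as $1\otimes D_w+w(y)\cdot\nabla_y+\frac12\dv w(y)$, and we let $\tau_a$ translate $y$ as well. Every other operator on $\cH$ acts on $\cK$ through the factor $\cH$ only. Commutators are understood accordingly.

\begin{definition}
An operator is \emph{local in} $\Lambda$ if it is built by products, sums and integrals from the following operators and their adjoints:
\begin{itemize}
\item $F\mapsto\eta(y)F$, $F\mapsto\eta(y)b_yF$ and $\Psi\mapsto\eta(y)\nabla_y\Psi$, with $\eta$ smooth and supported in $\Lambda$;
\item multiplication by an element of $\cS_b$ which is local in $\Lambda$ and may depend smoothly on $y$-variables, with support in $\Lambda$.
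\end{itemize}
A family $T_a$, $a\in\R^d$, is \emph{admissible} of range $L$ if $T_a$ is local in $\Lambda(a,L)$ and $\nabla_a^j(\tau_{-a}T_a\tau_a)=O(\langle a\rangle^{-j})$ for all $j\ge0$.
\end{definition}

Each of the listed generators is $O(1)$, by Lemma~\ref{hardy}(i) and the Leibniz rule. By (\ref{estar}), an operator local in $\Lambda$ involves only particles within distance $R_0$ of $\Lambda$. Hence it commutes with operators on $\cH$ that are local at distance greater than $2R_0$ from $\Lambda$. It also commutes with $D_w$ if $w$ vanishes within that distance.

We next need a covariance formula with smooth kernels. The proof uses the birth-and-death generator as in Stein's method \cite{BB,SS}, and a tree bound like that for clans of ancestors \cite{FFG}. An $L^2$ formula of this kind for repulsive pair potentials is in \cite{Ch}. From now on $|\beta|$ is small, depending only on $d$ and $u$.

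\begin{lemma}\label{cov}
There are linear, real, translation covariant maps $c$ and $\mathsf C_y$, independent of $\mu$, such that for $g\in\cS_b$ and $F\in\cS$
\begin{equation}\label{coveq}
E[gF]=c(g)E[F]+\int E[(\mathsf C_yg)\,b_yF]\,dy .
\end{equation}
The formula can be iterated. If $g$ is local in $\Lambda(0,L_0)$, then
\[
\mathsf C_{y_n}\cdots\mathsf C_{y_1}g=\sum_{m\ge0}2^{-m}g_m(y),\qquad|\nabla_y^jg_m(y)|_k\le C|g|_{k'},
\]
with $C,k'$ depending on $j,k,n,L_0$ but not on $m$. Here $g_m(y)$ is local in $\Lambda(0,L_0+(m+n)R_0)$ and vanishes unless all $y_i$ lie in this ball. In particular $c(g)=E[g]$, so the Gibbs measure is unique and translation invariant.
\end{lemma}

\pf Let $P_t$ be the semigroup in which particles die independently at rate $1$ and are born with Lebesgue intensity. It preserves locality in any $\Lambda$, and $P_tg$ tends to the Poisson mean $\pi(g)$. With $\mathsf w_x=\int_0^\infty b_xP_t\,dt$, Kolmogorov's equation gives
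\[
g(\gamma)-\pi(g)=\sum_{x\in\gamma}(\mathsf w_xg)(\gamma-\varepsilon_x)-\int(\mathsf w_xg)(\gamma)\,dx .
\]
Put $\mathsf T=\int(r_x-1)\mathsf w_x\,dx$. Then (\ref{NZ}) yields
\[
E[gF]=\pi(g)E[F]+\int E[r_y(\mathsf w_yg)\,b_yF]\,dy+E[(\mathsf Tg)F].
\]
We therefore set $c(g)=\sum_m\pi(\mathsf T^mg)$ and $\mathsf C_y=\sum_mr_y\mathsf w_y\mathsf T^m$.

Every term of these series and their iterates is an integral of
\[
\Xi=h_Nb_{x_N}P_{s_N-s_{N-1}}\cdots h_1b_{x_1}P_{s_1}g,\qquad 0=s_0<s_1<\dots<s_N ,
\]
where $N=m+n$, $h_j=r_{x_j}-1$ for $m$ indices, and $h_j=r_{x_j}$ for the others. Put $h_0=g$, $X_0=\Lambda(0,L_0)$ and $X_i=\Lambda(x_i,R_0)$.

Run the free process with time decreasing from $s_N$ to $0$. At time $s_j$ evaluate $h_j$. Then, if $j\ge1$, either insert a particle at $x_j$, or insert none and change the sign. Thus $\Xi$ is the expectation of a signed sum of $2^N$ products. The particle $x_j$ affects $h_i$, $i<j$, only if $x_j\in X_i$ and its lifetime exceeds $s_j-s_i$. If some $x_j$ affects no factor, the signed sum vanishes together with its derivatives. The lifetimes are independent, so the remaining event has probability at most
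\[
\prod_{j=1}^N\sum_{i<j}e^{-(s_j-s_i)}1_{X_i}(x_j).
\]
Integrate over all $x_j$ and the ordered times, and symmetrize. With $\kappa=|\Lambda(0,R_0)|$, Cayley's formula for trees on $\{0,\dots,N\}$ bounds the result by
\[
\frac{|X_0|\,(|X_0|+N\kappa)^{N-1}}{N!}\le e^{|X_0|/\kappa}(e\kappa)^N .
\]
Given the lifetimes and births, each factor is evaluated on a subset of $\gamma$ with some particles added. A derivative of order $k$, in $\gamma$ or in the $x_j$, touches at most $k$ factors. By (\ref{r}), the integral of the supremum of such a derivative of $\Xi$ is therefore at most
$C_{k,L_0}(N+1)^kC^N|\beta|^m|g|_k$, with $C$ independent of $k$ and $L_0$. There are at most $2^N$ choices of the $h_j$. For small $|\beta|$ the assertions follow by Sobolev embedding in the $n$ free variables.\fin

Series $\sum_m2^{-m}(\cdots)$, whose $m$-th term has range $L\le C(m+1)$, will occur repeatedly. Our estimates are polynomial in $L$, so we apply them term by term and \textit{omit these series from the notation}.

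A \textit{monomial} is a family
\[
\int\prod_{i\in I}b^*_{y_i}\;g_a(y_1,\dots,y_n)\prod_{j\in J}b_{y_j}\,dy,\qquad I,J\subset\{1,\dots,n\},
\]
where $I$ and $J$ may overlap. We require that $\tau_{-a}g_a(y_1+a,\dots,y_n+a)$ be real, local in a fixed ball, and supported there in each $y_i$. Its derivatives of order $j$ in $a$, and of any order in $y$, must be bounded by $C\langle a\rangle^{-j}$ in each $|\cdot|_k$. Monomials are admissible. For $0\le p\le q\le3$ put
\[
N_{pq}(a)=(\bb_a^*)^p\bb_a^q\quad(p\ne1),\qquad
N_{1q}(a)=\Big(\int\varphi_a(y)e_y^*r_y\,dy-1\Big)\bb_a^q .
\]

\begin{lemma}\label{split}
Let $Q_a=Q_a^*$ be a finite sum of monomials. Then
\[
Q_a=\sum_{0\le p\le q\le3}\theta_{pq}(a)\big(N_{pq}(a)+N_{pq}(a)^*\big)+G_a+G_a^*,\qquad G_a=T_at_a+T_a'\bb_a^4 .
\]
Here $T_a,T_a'$ are real and admissible, and the $\theta_{pq}$ are real functions with $|\nabla^j\theta_{pq}(a)|\le C_j\langle a\rangle^{-j}$. All of them vanish for those $a$ at which the coefficients of $Q_a$ vanish.
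\end{lemma}

\pf Since $b_y(FG)=(b_yF)G+Fb_yG+(b_yF)(b_yG)$, formula (\ref{coveq}) gives the operator identity
\[
g=c(g)+\int\big(b_y^*(\mathsf C_yg)+(\mathsf C_yg)b_y+b_y^*(\mathsf C_yg)b_y\big)\,dy .
\]
Insert this for the coefficient of a monomial. In each new term, either the coefficient is independent of $\gamma$ or $|I|+|J|$ has increased. After at most seven steps every term has $|J|\ge4$, or $|I|\ge4$, or a coefficient independent of $\gamma$. The bounds on the $a$-derivatives persist, by linearity and covariance.

Now telescope $\prod_Jb_{y_j}$ into $\bb_a^{|J|}$ plus terms ending in a factor $b_{y_j}-\bb_a$, and do the same on the left. This leaves scalar multiples of $(\bb_a^*)^p\bb_a^q$ with $p,q\le3$, terms of the form $G_a$, and adjoints of such terms. Averaging with the adjoint proves the lemma with $\bb_a^*\bb_a^q$ in place of $N_{1q}(a)$.

The difference
\[
N_{1q}(a)-\bb_a^*\bb_a^q=\int\varphi_a(y)(b_y^*+1)(r_y-1)\bb_a^q\,dy
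\]
is $\beta$ times a sum of translation covariant monomials. Apply the result just proved to its symmetric part. Modulo terms $G_a+G_a^*$, the two systems of symmetrized operators are related by a constant matrix which differs from the identity by at most $C|\beta|$. We invert this matrix.\fin

\section{Relation between intrinsic and extrinsic dilations}

For $R\ge1$ let $v(y)=y\,\zeta(y/R)$ and $\theta=\dv v$. Uniformly in $R$,
\begin{equation}\label{v}
|\nabla^jv(y)|\le C_j\langle y\rangle^{1-j},\qquad\int|\xi|\langle\xi\rangle^j|\hat v(\xi)|\,d\xi\le C_j .
\end{equation}
Integration by parts gives $D_v+D_v^*=-W$, where $W$ is multiplication by $\langle\theta,\gamma\rangle-\beta D_vU$. We look for $B$ with $B+B^*=W$. In the Poisson case one takes
\[
B_0=\tfrac12\int\theta(y)(e_y^*r_y+1)b_y\,dy ,
\]
and $D_v+B_0$ is then the second quantization of $v\cdot\nabla+\frac12\theta$.

In general we have $\int\theta=0$, $\langle\theta,\gamma\rangle=\int\theta\,e_y^*r_ye_y\,dy$, and $D_{v(a)}u_a=-v(a)\cdot\nabla_au_a$, where $v(a)$ is regarded as a constant vector field. It follows that $W-B_0-B_0^*=\beta\int Q_a\,da$, with
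\begin{align*}
Q_a={}&\frac1{2\beta}\int\varphi_a(y)\theta(y)\big(e_y^*(r_y-1)+(r_y-1)e_y\big)\,dy-\theta(a)u_a\\
&-\int e_y^*r_y\,\big((v(y)-v(a))\cdot\partial_yu_a\big)\,e_y\,dy .
\end{align*}
By (\ref{r}) and (\ref{v}), Lemma~\ref{split} applies uniformly in $R$ and $\beta$. The resulting $\theta_{pq}$ and $G_a$ have compact support in $a$. Put
\[
B_1=\int\Big(G_a+\sum_{p\le1}\ \sum_{p\le q\le3}\theta_{pq}(a)N_{pq}(a)\Big)da .
\]
The remaining terms are split over all scales. Set $\theta_{32}=\theta_{23}$ and, for $p,q\in\{2,3\}$,
\begin{equation}\label{Z}
Z_{pq}=-q\int\theta_{pq}(x)\,(\bb_{x,\ell}^*)^p\,\bb_{x,\ell}^{q-1}\,\dot\bb_{x,\ell}\,dm,\qquad
Z=\sum_{2\le p\le q\le3}(Z_{pq}+Z_{qp}).
\end{equation}
For fixed $R$ the integral converges absolutely, by Lemma~\ref{hardy}(ii). Integrating the $\ell$-derivative of $(\bb_{x,\ell}^*)^p\bb_{x,\ell}^q$ shows that $Z_{pq}+Z_{qp}^*=\int\theta_{pq}(x)(\bb_x^*)^p\bb_x^q\,dx$. Hence
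\[
A=A_R=D_v+B,\qquad B=B_0+\beta(B_1+Z),
\]
is skew-symmetric and maps regular vectors continuously to regular vectors, in both $\cH$ and $\cK$. The function $A1$ is a real constant, so $A1=0$ by skew-symmetry.

\begin{theorem}\label{comm}
Let $A=A_R$ and $A'=A_{R'}$. Uniformly in $R,R'\ge1$,
\begin{gather}
[\partial,A]=(\nabla v)\partial+\tfrac12(\nabla\theta)b+O_\partial(|\beta|),\qquad[r,A]=O(|\beta|),\label{first}\\
[[\partial,A],A']=O(1),\qquad[[r,A],A']=O(1).\label{second}
\end{gather}
Moreover, $\sup_R\|A_Rf\|<\infty$ for every $f$ in the algebra $\mathcal A$ generated by $\cS_b$ and the functions $\langle\psi,\gamma\rangle$, $\psi\in C_0^\infty(\R^d)$.
\end{theorem}

\pf We proceed in three steps.\medskip

\noindent\textbf{Claim 1}: \textit{If $T=O(\epsilon)$ is local in $\Lambda(a,L)$, then $[T,D_{v-v(a)}+B]=O(\epsilon)$.}\smallskip

By locality we may replace $v-v(a)$ by $w=\zeta_a(v-v(a))$, and $D_w=O(1)$. The operators $B_0$ and $B_1$ are integrals of admissible families; for $B_0$, insert $1=\int\varphi_{a'}(y)\,da'$. Only the members near $a$ contribute to the commutator.

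In $[T,Z]$ one factor $\bb^\#_{x,\ell}$ of (\ref{Z}) is replaced by $[T,\bb^\#_{x,\ell}]$. This commutator vanishes unless $|x-a|\le CL\ell$. It is $O(\epsilon\ell^{-d})$, because the bump may be multiplied by $\zeta_a$. At least three other factors remain, each $O(\ell^{-1/2})$. The integral is thus bounded by a multiple of $\epsilon\int_1^\infty\ell^{-3/2}d\ell/\ell$, which proves Claim 1.

Multiplication by $f\in\mathcal A$ is a local operator. Since $v(0)=0$ and $Af=[A,f]1$, Claim 1 gives the last assertion of the theorem.\medskip

\noindent\textbf{Claim 2}: \textit{(\ref{first}) holds, and $[\partial,B]=O(1)$.}\smallskip

From $e_yD_v=(D_v+v(y)\cdot\nabla_y)e_y$ and (\ref{estar}) we get
\[
[\partial,D_v]=(\nabla v-\tfrac12\theta)\partial,\qquad[\partial,B_0]=\tfrac12\theta\,\partial+\tfrac12(\nabla\theta)b .
\]
Both are $O(1)$, by Lemma~\ref{hardy}(i), and their sum is the leading term in (\ref{first}).

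Next, locality gives $[\partial,G_a]=\zeta_a\partial G_a-G_a\zeta_a\partial$, and $\zeta_a\partial=\zeta_a\nabla_yt_a$ with a larger range in $t_a$. Further $[\partial,N_{0q}]=0$. By (\ref{estar}) and integration by parts in $a$,
\[
\Big[\partial_y,\int\theta_{1q}N_{1q}\,da\Big]
=\int\varphi_a(y)\big(\nabla\theta_{1q}(a)\,\bb_a^q+q\,\theta_{1q}(a)\,\bb_a^{q-1}\nabla_a\bb_a\big)\,da,
\]
where $\nabla_a\bb_a=-\int\nabla\varphi(y-a)(b_y-\bb_a)\,dy$. So $[\partial,B_1]$ is a sum of terms
\begin{equation}\label{B1}
\int\zeta_a(y)\,T_aY_a\,da,\qquad T_a\text{ admissible},\quad Y_a\in\{t_a,\ \langle a\rangle^{-1}\bb_a,\ \bb_a^4\}.
\end{equation}
The map $(\Psi_a)_a\mapsto\int\zeta_a(y)\Psi_a\,da$ from $L^2(da)\otimes\cK$ to $\cK$ is $O(1)$. By Lemma~\ref{hardy}(v) and (vi), the terms (\ref{B1}) are $O_\partial(1)$.

To treat $Z$, write $\partial=\int\varphi_a(y)\partial\,da$ and define
\[
J^{(0)}=\varphi_a(y)\partial,\qquad J^{(i)}=J^{(i)}_{a,x,\ell}=[J^{(i-1)},\bb^*_{x,\ell}],\qquad 1\le i\le3 .
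\]
As in Claim 1, there is a fixed $L$ such that, for $i\ge1$, $J^{(i)}$ is local in $\Lambda(a,L)$, is $O(\ell^{-id})$, and vanishes unless $|x-a|\le L\ell$. Since $\partial$ commutes with $\bb$ and $\dot\bb$, the operator $[\partial,Z_{pq}]$ is a linear combination of
\begin{equation}\label{dZ}
\int\zeta_a(y)\int\theta_{pq}(x)\,(\bb^*_{x,\ell})^{p-i}\,J^{(i)}\,\bb_{x,\ell}^{q-1}\,\dot\bb_{x,\ell}\,dm\,da,\qquad1\le i\le p .
\end{equation}
Let $\mathbf 1$ be the indicator of $\{|x-a|\le L\ell\}$. For $i<p$ we factor the inner integrand as
\[
\big(\ell^{\frac{1-d}2}\mathbf 1\,\bb^*\big)\;
\big(\ell^{d+\frac12}\theta_{pq}\,(\bb^*)^{p-i-1}J^{(i)}\bb^{q-1}\big)\;
\big(\ell^{-\frac d2}\mathbf 1\big)\;
\big(\ell^{-1}\dot\bb\big).
\]
The fourth factor is the column of Lemma~\ref{hardy}(iv). The third maps $L^2(dm)$ boundedly into $L^2(da\,dm)$. The second is $O(1)$ pointwise, because $i\ge1$ and $q\ge2$. The first, together with the integral $dm$, is for each $a$ the adjoint of the column of Lemma~\ref{hardy}(iii). Hence (\ref{dZ}) is $O_\partial(1)$.

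For $i=p$ take as first factor the scalar $\ell^{-(1+d)/2}\mathbf 1$, which lies in $L^2(dm)$. The second factor becomes $\ell^{d+3/2}\theta_{pq}J^{(p)}\bb^{q-1}$, which is $O(1)$ because $p\ge2$. This proves the assertions about $\partial$.

Finally write $r=1+\beta\int\rho_a\,da$, where $\rho_a=\varphi_a(y)(r_y-1)/\beta$. For a constant vector $c$ we have $\frac d{ds}\tau_{sc}=-D_c\tau_{sc}$, so $[\rho_a,D_c]=c\cdot\nabla_a\rho_a$. Integration by parts in $a$ gives
\begin{equation}\label{rA}
[r,A]=\beta\int\big([\rho_a,D_{v-v(a)}+B]-\theta(a)\rho_a\big)\,da .
\end{equation}
The integrand is $O(1)$ by Claim 1. It is unchanged by multiplication with $\zeta_a(y)$ on either side, so the integral is $O(1)$ too. Claim 2 follows.\medskip

\noindent\textbf{Claim 3}: \textit{(\ref{second}) holds.}\smallskip

Primes will refer to $A'$. We use repeatedly that
\begin{equation}\label{SB}
[(S\otimes1)\partial,B']=(S\otimes1)[\partial,B'],\qquad[\partial,B']=O(1).
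\end{equation}
Thus the commutators of $B'$ with the operators of Lemma~\ref{hardy}(i)--(v) are $O(1)$. For the leading terms of (\ref{first}), with $\eta=\nabla\theta$, we have
\[
[(\nabla v)\partial,A']=(\nabla v)[\partial,A']-(v'\cdot\nabla\nabla v)\partial,\qquad
[\eta b,D_{v'}]=-(v'\cdot\nabla\eta+\tfrac12\theta'\eta)b .
\]
These are $O(1)$ by (\ref{v}), Claim 2 and Lemma~\ref{hardy}(i).

For an operator depending on one or both of the points $a,x$, define
\[
\delta T=[T,A']-\big(v'(a)\cdot\nabla_a+v'(x)\cdot\nabla_x\big)T .
\]
This is a derivation which commutes with taking adjoints. It does not enlarge supports in $a$, $x$ or $y$. Integration by parts gives
\[
\Big[\iint T\,da\,dx,\,A'\Big]=\iint\big(\delta T-(\theta'(a)+\theta'(x))T\big)\,da\,dx ,
\]
and similarly with one variable. Here $\theta'$ is bounded.

The integrands of (\ref{B1}) and (\ref{dZ}) are products of admissible families and of the factors $\theta_{pq}$, $\bb_{x,\ell}$, $\bb^*_{x,\ell}$, $\dot\bb_{x,\ell}$, $J^{(i)}$, $Y_a$. The integrand of (\ref{rA}) is an admissible family plus $\beta[\rho_a,Z]$. We expand the latter as in Claim 1, which adds the factors $[\rho_a,\bb^\#_{x,\ell}]$. It therefore suffices to check that $\delta$ of each factor obeys the $O$-bounds that were used for the factor itself.

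(a) For an admissible family,
\[
\delta T_a=[T_a,D_{v'-v'(a)}+B']-\tau_a\big(v'(a)\cdot\nabla_a(\tau_{-a}T_a\tau_a)\big)\tau_{-a}.
\]
This is $O(1)$ by Claim 1 and $|v'(a)|\le C\langle a\rangle$. Likewise $\delta\theta_{pq}$ is bounded, and $|\delta\langle a\rangle^{-1}|\le C\langle a\rangle^{-1}$.

(b) Let $J$ be $J^{(i)}$, or $[\rho_a,\bb^\#_{x,\ell}]$ with $i=1$. It is covariant under joint translations of $a$ and $x$, so
\[
\delta J=[J,D_{v'-v'(a)}+B']+(v'(a)-v'(x))\cdot\nabla_xJ .
\]
Since $\ell\nabla_x\varphi_{x,\ell}$ and $\ell\nabla_x\omega_{x,\ell}$ are bumps, $\nabla_xJ=O(\ell^{-id-1})$. On the support of $J$ we have $|v'(a)-v'(x)|\le C\ell$. With Claim 1 we obtain $\delta J=O(\ell^{-id})$.

(c) With $w=v'-v'(x)$,
\[
\delta\bb_{x,\ell}=-b\big(\dv(\varphi_{x,\ell}w)\big)+[\bb_{x,\ell},B'] ,
\]
and $\dv(\varphi_{x,\ell}w)$ is a bump. The same holds for $\dot\bb$, with $\omega$ in place of $\varphi$. By (\ref{SB}), the bounds (ii), (iii) and the second bound in (v) of Lemma~\ref{hardy} persist under $\delta$.

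(d) For the column (iv) it remains to bound the scalar operator
\[
(Sf)(x,\ell)=\ell^{-1}\int\omega_{x,\ell}(y)\,(v'(y)-v'(x))\cdot f(y)\,dy
\]
from $H^{-k}$ to $L^2(dm)$, for every $k$. If $v'(y)$ is replaced by $e^{i\xi\cdot y}$, then $S$ is $e^{i\xi\cdot x}$ times the Fourier multiplier
\[
\ell^{-1}\big(\hat\omega(\ell(p+\xi))-\hat\omega(\ell p)\big)=\int_0^1\xi\cdot(\nabla\hat\omega)(\ell(p+s\xi))\,ds .
\]
Since $\nabla\hat\omega(0)=0$, its norm in $L^2([1,\infty),d\ell/\ell)$ is at most $C_k|\xi|\langle\xi\rangle^k\langle p\rangle^{-k}$. Now integrate against $\hat v'(\xi)$ and use (\ref{v}).

(e) The column $\delta(\bb_a^4)$ is $O(1)$ by (\ref{four}), (c) and (d). With $w=v'-v'(a)$ we have $\delta t_a=[t_a,D_w]+[t_a,B']$, and
\[
[t_a,D_w]=-\zeta_a(y)\int\varphi_a(y')\,w(y')\cdot\partial_{y'}\,dy'-\big(w\cdot\nabla\zeta_a+\tfrac12\theta'\zeta_a\big)(y)\,(b_y-\bb_a).
\]
This is an $O(1)$ operator applied to a $t_a$ of larger range. By Lemma~\ref{hardy}(v) and (\ref{SB}), the column $\delta t_a$ is $O(1)$.

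All factors have now been checked, and the theorem is proved.\fin

\section{Absolute continuity of the spectrum}

\begin{theorem}\label{main}
Let $d\ge3$ and let $u\in\cS_b$ be real with $u(\emptyset)=0$. There are $\beta_0,c,\alpha>0$ with the following property. For $0<|\beta|\le\beta_0$, let $\mu$ be the Gibbs measure with energy $\beta\int\tau_au\,da$, and put $E_\beta=c|\beta|^{-\alpha}$. Then:
\begin{enumerate}
\item[(i)] $H^\Gamma_\mu$ has purely absolutely continuous spectrum in $(0,E_\beta)$.
\item[(ii)] For $f\in\mathcal A$, the function $\langle f,(H^\Gamma_\mu-z)^{-1}f\rangle$ extends from the upper half plane to $\{0<\operatorname{Re}z<E_\beta,\ \operatorname{Im}z\ge0\}$ and is locally H\"older continuous of order $1/3$ there.
\item[(iii)] The spectrum of $H^\Gamma_\mu$ is $[0,\infty)$, and its kernel consists of the constants.
\end{enumerate}
\end{theorem}

\pf By (\ref{H}) and skew-symmetry,
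\[
M_R:=[H,A_R]=[\partial,A_R]^*r\,\partial+\partial^*[r,A_R]\partial+\partial^*r\,[\partial,A_R].
\]
Theorem~\ref{comm} shows that $M_R=O(1)$ and $[M_R,A_{R'}]=O(1)$. For $F\in\cS$ and large $R$ we have $v(y)=y$ near the support of $y\mapsto b_yF$. So (\ref{first}) and (\ref{equiv}) give $\nu\ge1$ and $C_0$, independent of $\beta$, such that
\begin{equation}\label{mourre}
\liminf_{R\to\infty}\langle F,M_RF\rangle\ge\big\langle F,\big(2-C_0|\beta|(1+H)^\nu\big)HF\big\rangle .
\end{equation}
By Proposition~\ref{sob} and the uniform bound on $M_R$, this extends to all regular $F$. We take $E_\beta=\frac12(C_0|\beta|)^{-1/\nu}$, with $\beta_0$ so small that $E_\beta\ge1$. For $F$ with energy in $[0,E_\beta]$, the right side of (\ref{mourre}) is then at least $\langle F,HF\rangle$.

We now use Mourre's differential inequality \cite{Mo}. We give the argument in full, because we work with the family $A_R$ and not with a single self-adjoint conjugate operator.

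Let $I\subset(0,E_\beta)$ be a compact interval. Choose $\chi\in C_0^\infty(0,E_\beta)$ with $0\le\chi\le1$ and $\chi=1$ near $I$, and write $\chi$ also for $\chi(H)$. Let $H_1=h(H)$, where $h$ is smooth, nondecreasing, equal to the identity on $[0,E_\beta]$ and constant near $+\infty$. The formula
\[
[e^{itH},A_R]=i\int_0^te^{isH}M_R\,e^{i(t-s)H}ds
\]
shows that $[g(H),A_R]=O(1)$ for $g\in C_0^\infty(\R)$. An $O(1)$ operator becomes bounded on $\cH$ when multiplied by such a $g(H)$ on either side. Writing $g$ as a product of two such functions, we see that $[\chi,A_R]$ and $[H_1,A_R]$ are bounded on $\cH$ uniformly in $R$. Consequently $[\chi M_R\chi,A_{R'}]$ is bounded uniformly in $R$ and $R'$.

Let $M$ be a weak limit of $[H_1,A_R]$ along a sequence $R\to\infty$. With $c_0=\min\operatorname{supp}\chi$ put
\[
N=\chi M\chi+c_0(1-\chi^2).
\]
Since $\chi[H_1,A_R]\chi=\chi M_R\chi$, we have $N=N^*\ge c_0$ by (\ref{mourre}), and $\sup_R\|[N,A_R]\|<\infty$.

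For $\operatorname{Re}z\in I$, $\operatorname{Im}z>0$ and $0\le\epsilon\le1$ let
\[
G=(H_1-i\epsilon N-z)^{-1},\qquad\phi_\epsilon(z)=\langle f,Gf\rangle .
\]
Positivity of $N$ gives
\begin{equation}\label{G}
\|G\|\le\frac1{c_0\epsilon},\qquad\|Gf\|^2+\|G^*f\|^2\le\frac{2|\phi_\epsilon|}{c_0\epsilon}.
\end{equation}
The operator $(1-\chi)G=(1-\chi)(H_1-z)^{-1}(1+i\epsilon NG)$ is uniformly bounded, and so is $(1-\chi)G^*$. Moreover $G^{-1}$ is a nonzero constant plus a bounded operator with range in a spectral subspace of bounded energy. Hence $G$ preserves regular vectors, and so does $G^*$. This justifies the identity
\[
\langle G^*f,[H_1-i\epsilon N,A_R]Gf\rangle=-\langle A_Rf,Gf\rangle-\langle G^*f,A_Rf\rangle .
\]
Let $R\to\infty$ along our sequence, and recall that $\sup_R\|A_Rf\|<\infty$. Note also that every term of
\[
M-N=(1-\chi)M+\chi M(1-\chi)-c_0(1-\chi^2)
\]
has a factor $1-\chi$ at one end. Since $\frac d{d\epsilon}\phi_\epsilon=i\langle G^*f,NGf\rangle$, we obtain from (\ref{G})
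\[
\Big|\frac{d\phi_\epsilon}{d\epsilon}\Big|\le C_f\big(\|Gf\|+\|G^*f\|\big)+C\epsilon\|Gf\|\|G^*f\|\le C_f\,\epsilon^{-1/2}(1+|\phi_\epsilon|).
\]
Gronwall's lemma, started at $\epsilon=1$, bounds $\phi_\epsilon(z)$ uniformly. It follows that $|\phi_\epsilon-\phi_0|\le C_f\epsilon^{1/2}$, and (\ref{G}) gives $|d\phi_\epsilon/dz|\le C_f/\epsilon$. Choosing $\epsilon=|z-z'|^{2/3}$ for $|z-z'|\le1$ yields
\[
|\phi_0(z)-\phi_0(z')|\le C_f|z-z'|^{1/3}.
\]
The difference $\langle f,(H-z)^{-1}f\rangle-\phi_0(z)$ is analytic across $(0,E_\beta)$, which proves (ii). By Stone's formula the spectral measure of $f$ has a H\"older continuous density on $I$. Since $\mathcal A$ is dense in $\cH$, (i) follows.

It remains to prove (iii). Lemma~\ref{cov} and Hardy's inequality give $|\operatorname{Cov}(g,F)|\le C_g\|\partial F\|$ for $g\in\cS_b$ and $F$ in the form domain. So the kernel consists of the constants. The same lemma gives $\operatorname{Cov}(g,\tau_aF)\to0$ as $|a|\to\infty$, first for $g,F\in\cS_b$ and then on all of $\cH$.

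For real $\psi\in C_0^\infty(\R^d)$ let $F=\langle\psi,\gamma\rangle$ and $\tilde F=F-\int\psi(y)r_y\,dy$. By (\ref{NZ}), $\langle\tilde F,F'\rangle=\int\psi(y)E[r_yb_yF']\,dy$ for $F'\in\cS$. Taking $F'=1,F,\tilde F$ we find
\[
E\tilde F=0,\qquad\langle\tilde F,F\rangle\ge C^{-1}\|\psi\|_2^2,\qquad\|\tilde F\|^2\le C\|\psi\|_2^2 .
\]
Hence $\operatorname{Var}F\ge C^{-1}\|\psi\|_2^2$, whereas $\langle F,HF\rangle\le C\|\nabla\psi\|_2^2$. Dilating $\psi$ shows that the spectrum contains arbitrarily small positive numbers.

Finally let $\lambda_1,\lambda_2$ be in the spectrum. As $\cS$ is a core, there are unit vectors $F_i\in\cS$ with $\|(H-\lambda_i)F_i\|\le\epsilon$. For large $|a|$,
\[
H(F_1\,\tau_aF_2)=(HF_1)\,\tau_aF_2+F_1\,\tau_aHF_2 .
\]
By the mixing property, as $|a|\to\infty$ we have $\|F_1\tau_aF_2\|\to1$ and $\limsup\|(H-\lambda_1-\lambda_2)F_1\tau_aF_2\|\le2\epsilon$. So the spectrum is closed under addition, and therefore equals $[0,\infty)$.\fin

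\begin{example}
\rm Let $\kappa(x)=\kappa_0\exp(-1/(1-|x|^2))$ for $|x|<1$ and $\kappa(x)=0$ otherwise, with $\kappa_0>0$. The choice
\[
u(\gamma)=1-e^{-\langle\kappa,\gamma\rangle}
\]
gives the Widom--Rowlinson model \cite{WR} with smooth profile. For $\beta>0$ it describes one species of a binary gas with cross repulsion $\kappa$, the other species having activity $\beta$. Since $|\nabla^j\kappa|^2\le C_j\kappa$, the chain rule gives $|\nabla^ju|\le C_j(1+s)^{j/2}e^{-s}$ for $j\ge1$, where $s=\langle\kappa,\gamma\rangle$. So $u\in\cS_b$, and Theorem~\ref{main} applies.

The theorem also applies to
\[
u(\gamma)=\tfrac12\,\eta(\langle\psi,\gamma\rangle)\sum_{x\ne x'\in\gamma}\varphi(x)\,V(x-x').
\]
Here $V\in C_0^\infty(\R^d)$ is real and even, $\eta\in C_0^\infty(\R)$ is real and equals $1$ on $[0,n_0]$, and $0\le\psi\in C_0^\infty(\R^d)$ equals $1$ on a ball in which the sum is local. This is the pair interaction $V$, modified only where the local particle number exceeds $n_0$. The constants of the theorem depend on $n_0$.
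\end{example}

\begin{remark}
\rm
\begin{enumerate}
\item On $[0,E_\beta)$, Theorem~\ref{main} shows that the spectral type found in \cite{AKR1} for the Poisson measure survives an interaction acting in all of space. In particular, density fluctuations $\langle\psi,\gamma\rangle$ have a continuous spectral density on $(0,E_\beta)$.
\item The method does not reach energies above $E_\beta$, where the lower bound in (\ref{mourre}) eventually becomes negative. It also leaves open dimensions $d\le2$, where Hardy's inequality fails, and pair potentials without a density cutoff, for which (\ref{r}) fails.
\end{enumerate}
\end{remark}

\end{document}
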